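\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{float}
\usepackage{cite}
\usepackage{tikz}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}[section]

\title{Sparse Maximally Linkless Graphs from the $3\times5$ Torus Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A linkless graph is maximally linkless if it stops being linkless whenever an edge is added. Aires showed that there are arbitrarily large such graphs with $n$ vertices and $m\le\frac{14}{5}n$ edges. We give a short proof, with $\frac{11}{4}$ in place of $\frac{14}{5}$, in which no graph has to be checked for maximality.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A graph is \emph{linkless} if it has an embedding in $\RR^3$, or equivalently in $S^3=\RR^3\cup\{\infty\}$, in which every two disjoint cycles form a trivial link. It is \emph{maximally linkless} if, in addition, joining any two nonadjacent vertices destroys this property.

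We write $\lk(C,D)$ for the \emph{linking number} of two disjoint closed curves. It is unchanged by a homotopy of $C$ in the complement of $D$, and so is zero if $C$ can be shrunk to a point there. We use two standard facts about linkless graphs.
\begin{enumerate}
\item[(F1)] A linkless graph has no $K^6$ minor (Conway and Gordon~\cite{CG}, Sachs~\cite{Sachs}; see also~\cite{RST}).
\item[(F2)] A graph is linkless if it has an embedding in which every two disjoint cycles have linking number zero (Robertson, Seymour, and Thomas~\cite{RST}).
\end{enumerate}

Every maximally planar graph on $n\ge3$ vertices has $3n-6$ edges, but maximally linkless graphs of the same order can differ greatly in size. Dehkordi and Farr~\cite{DF} gave examples with $3n-3$ edges and asked whether fewer are possible. Aires~\cite{Aires} answered with a family having $\frac{14}{5}n-\frac{27}{5}$ edges. He glued copies of a $13$-vertex graph along a triangle, after proving that graph maximal by checking $26$ types of missing edge against eight vertex partitions. Naimi, Pavelescu, and Pavelescu~\cite{NPP} then lowered the constant to $\frac{25}{12}$. Their proof rests on Maharry's theorem~\cite{Maharry} that another $13$-vertex graph, $Q_{13,3}$, is maximally linkless, and on a clique sum theorem for the Colin de Verdi\`ere invariant~\cite{HLS}.

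Both proofs need a special graph that is known to be maximal. We shall prove Aires' theorem without one. Any linkless graph can be made maximal by adding edges, so it is enough to find a sparse linkless graph with room for only a few more. We build it from the product of a triangle and a pentagon. This product is linkless because $2(3+5)>3\cdot5$, and a single vertex partition shows that every added edge must be a chord of a pentagon.

The ideas of gluing copies along a triangle, and of using one copy to create a forbidden connection in another, are taken from~\cite{Aires}. That such a gluing stays linkless is known~\cite{HLS,Aires}, and we prove the case we need. Detecting links on a torus by winding numbers is classical; Hall~\cite{Hall} applies it to linkless graphs. Our choice of a torus grid was suggested by $Q_{13,3}$, which also quadrangulates the torus.

\section{Main Results}

Let $G$ be the graph with vertices $a_i,b_i,c_i$ for $1\le i\le5$ formed by the five triangles $a_ib_ic_i$, called \emph{columns}, and the three pentagons $a_1\cdots a_5$, $b_1\cdots b_5$, $c_1\cdots c_5$, called \emph{rows}. It has $15$ vertices and $30$ edges. Draw $G$ on a round torus of revolution, with the columns as circles around the tube and the rows as circles around the axis.

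\begin{figure}[H]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=1.1]
\foreach \y in {1,2,3} {\draw[gray] (0.5,\y)--(5.5,\y);}
\foreach \x in {1,...,5} {\draw[gray] (\x,0.5)--(\x,3.5);}
\draw[dashed] (0.5,0.5) rectangle (5.5,3.5);
\draw[line width=2pt] (1,3)--(2,3) (3,3)--(5,3)
  (2,2)--(3,2) (4,2)--(5.5,2) (0.5,2)--(1,2)
  (3,1)--(4,1) (5,1)--(5.5,1) (0.5,1)--(2,1);
\foreach \x in {1,...,5} {\foreach \y/\row in {3/a,2/b,1/c} {
  \node[circle,fill,inner sep=1.8pt] at (\x,\y) {};
  \node[above right] at (\x,\y) {$\row_{\x}$};}}
\end{tikzpicture}
\caption{The graph $G$, with opposite sides of the rectangle identified. The six bold paths are used in part (b) below.}
\label{fig:G}
\end{figure}

\begin{thm}\label{thm:grid}
The graph $G$ has the following properties, where $M$ is any linkless graph containing $G$ as a subgraph.
\begin{enumerate}
\item[(a)] In the drawing on the torus, any two disjoint cycles of $G$ have linking number zero.
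\item[(b)] If a path of $M$, possibly a single edge, meets $G$ exactly in its two ends, then these ends share a row or a column.
\item[(c)] Each row of $G$ has at most two chords in $M$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $C$ and $D$ be disjoint cycles. One of them, say $C$, has length at most $7$. If $C$ winds $p$ times in the column direction and $q$ times in the row direction, then its length is at least $3|p|+5|q|$. Hence $p=0$ or $q=0$. If $q=0$, we can push $C$ into the open solid torus inside the surface and shrink it to a point there. If $p=0$, we can do the same in the open solid torus of $S^3$ outside the surface. As $D$ stays on the surface, $\lk(C,D)=0$.

(b) Suppose the ends share neither a row nor a column. After permuting the rows, and rotating or reflecting the order of the columns, we may assume that the path runs from $a_2$ to $c_3$ or $c_4$. Cut each row into a short piece and a long piece, as in Figure~\ref{fig:G}:
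\begin{center}
\begin{tabular}{|c|ccc|}
\hline
Short & $a_1a_2$ & $b_2b_3$ & $c_3c_4$\\
\hline
Long & $a_3a_4a_5$ & $b_4b_5b_1$ & $c_5c_1c_2$\\
\hline
\end{tabular}
\end{center}
Two pieces are joined by an edge if they lie in the same row or meet a common column. A long piece misses only the two columns of the short piece in its own row, so it is joined to all five other pieces. Also, $b_2b_3$ is joined to both other short pieces. The only remaining pair is $a_1a_2$ and $c_3c_4$, and the given path connects them. Thus $M$ has a $K^6$ minor, contrary to (F1).

(c) Among any three chords of a pentagon, two cross, and a pentagon with two crossing chords contracts to $K^4$. Contracting the other two rows gives two vertices adjacent to each other and to all of this $K^4$. This is again a $K^6$ minor.
\end{proof}

We now glue copies of $G$ together and pass to any maximally linkless extension.

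\begin{thm}\label{thm:main}
For every $k\ge1$ there is a maximally linkless graph with $n=12k+3$ vertices and $m$ edges, where
\[
m\le 33k+3=\frac{11}{4}n-\frac{21}{4}<\frac{14}{5}n-\frac{27}{5}.
\]
\end{thm}

\begin{proof}
Fix a column $T$ of $G$. Let $H$ consist of $k$ copies $G_1,\dots,G_k$ of $G$ which share $T$ and are otherwise disjoint. It has $12k+3$ vertices and $27k+3$ edges.

We first show that $H$ is linkless. In our drawing of $G$, the circle $T$ bounds a planar disk which meets $G$ only in $T$. An inversion centered at a point of $T$ other than a vertex turns $T$ into a line (together with $\infty$) and the disk into a half-plane. By scaling down the angle around this line, measured from the half-plane, we can squeeze the rest of $G$ into an arbitrarily thin open wedge. All linking numbers remain zero. Rotated copies of this embedding give an embedding of $H$ in $S^3$ in which the sets $G_i\setminus T$ lie in disjoint open wedges $W_i$.

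Let $C$ and $D$ be disjoint cycles of $H$. One of them, say $D$, uses at most one vertex of $T$, and so lies in a single copy $G_i$. The closed ball $B=S^3\setminus W_i$ contains $T$ and all the other copies. It meets $D$ in at most one point, so $B\setminus D$ is simply connected. If $C\subseteq B$, this gives $\lk(C,D)=0$. Otherwise, each detour that $C$ makes outside $G_i$ is a path in $B\setminus D$ between two vertices of $T$, and is homotopic there to the edge of $T$ with the same ends. Replacing the detours by these edges gives a cycle $C'$ of $G_i$ disjoint from $D$. Then $\lk(C,D)=\lk(C',D)=0$ by Theorem~\ref{thm:grid}(a). Hence $H$ is linkless by (F2).

Now add edges to $H$, keeping it linkless, until we reach a maximally linkless graph $M$. Let $uv$ be an added edge. Suppose that $u\in G_i\setminus T$ and $v\in G_j\setminus T$ with $i\ne j$, and choose a vertex $t$ of $T$ outside the row of $u$. Walk from $u$ to $v$, along the column of $v$ to the row of $t$ in $G_j$, and along that row to $t$. This path meets $G_i$ only in $u$ and $t$, which share neither a row nor a column, contradicting Theorem~\ref{thm:grid}(b).

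So $u$ and $v$ lie in one copy of $G$. Its columns are already complete, so Theorem~\ref{thm:grid}(b) shows that $uv$ is a chord of a row. There are $3k$ rows in all, and each has at most two chords by Theorem~\ref{thm:grid}(c). Therefore $M$ has at most $(27k+3)+6k=33k+3$ edges.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} gives arbitrarily large maximally linkless graphs with $m\le\frac{14}{5}n$, which is Aires' theorem. We never had to decide which chords can really be added. The constant $\frac{11}{4}$ is weaker than the $\frac{25}{12}$ of~\cite{NPP}, so the gain is in the proof. Aires~\cite{Aires} also showed that $m\ge2n$ for every maximally linkless graph with $n\ge5$, and we do not know where between $2$ and $\frac{25}{12}$ the least asymptotic ratio lies.

\end{document}
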